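\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\Kl}{\underline K}
\newcommand{\Ku}{\overline K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent{\sl Step #1.}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Growth-fragmentation with time-dependent rates]{Exponential separation for growth-fragmentation equations with time-dependent rates}
\author{Claude}
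\date{Autonomous unpublished manuscript}

\begin{abstract}
Mischler and Scher proved that the solutions to the cell-division, self-similar fragmentation and age structured population equations converge exponentially fast to a profile in weighted $L^1$ spaces. We extend their theorem to rates which depend on time in a merely measurable way.

(1) The convergence holds, with computable constants, under bounds on the rate that are weaker than theirs. In the first two models fragmentation may also be switched off during part of the time, and we characterize the switching signals for which the convergence survives. For cell division the offspring distribution is arbitrary and the range of weights is optimal.

(2) We give a necessary and sufficient condition for the convergence, by means of a Krein--Rutman theorem for positive evolution families. For cell division in spaces controlling the mass, the condition is that the population grows exponentially. We also show that if all the stationary division rates between two bounds have a common spectral gap, then the convergence holds for all the time-dependent rates between these bounds.
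\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of growth-fragmentation equations in a varying environment. Its starting point is \cite[Theorem 1.1]{MS}. For three autonomous models, that theorem says that every solution, divided by $e^{\lambda t}$, approaches a multiple of a fixed profile exponentially fast. We remove the assumption that the equation is autonomous, and we determine when the conclusion remains true.

\subsection{Positive evolution families}

Let $m$ be a positive continuous weight on $(0,\infty)$ and let $X=L^1(m\,dx)$. We write $\la f,h\ra=\int fh\,dx$, so that the norm of $X'$ is $\|h/m\|_{L^\infty}$. The norms of $X$, of $X'$ and of operators on $X$ are all denoted by $\|\cdot\|$. We fix bounded intervals $J_R$, $R>1$, which increase to $(0,\infty)$ and on which $m$ and $1/m$ are bounded.

A \emph{positive evolution family} is a strongly continuous family $(U_{s,t})_{s\le t}$ of positive operators on $X$ with $U_{s,s}=I$ and $U_{s,t}=U_{r,t}U_{s,r}$. For such a family the notion of spectral gap is replaced by the following one, which is classical for parabolic equations (see \cite{HP}).

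\begin{defin}\label{def:ES}
The family $U$ has the \emph{exponential separation} property {\bf (ES)} if there exist $0\le G_t\in X$, $0\le\phi_t\in X'$, numbers $\rho(s,t)>0$ and constants $C,a>0$ such that, for all $s\le t$ and $f\in X$,
\begin{gather}
\|G_t\|=\la G_t,\phi_t\ra=1,\quad \|\phi_t\|\le C,\quad U_{s,t}G_s=\rho(s,t)G_t,\quad U_{s,t}^*\phi_t=\rho(s,t)\phi_s,\label{eq:ES1}\\
\bigl\|\rho(s,t)^{-1}U_{s,t}f-\la f,\phi_s\ra G_t\bigr\|\le Ce^{-a(t-s)}\bigl\|f-\la f,\phi_s\ra G_s\bigr\|,\label{eq:ES2}\\
\lim_{R\to\infty}\ \sup_{t\in\R}\|\one_{J_R^c}G_t\|=0.\label{eq:ES3}
\end{gather}
\end{defin}

The last condition says that the profile does not escape to the boundary. It is automatic if $G_t$ is constant or periodic.

Under {\bf (ES)} we have $\rho(s,t)\le\|U_{s,t}\|\le C'\rho(s,t)$, and the triple $(G,\phi,\rho)$ is unique. Indeed, if $(G',\phi',\rho')$ is another triple, taking $f=G'_s$ and $s\to-\infty$ in \eqref{eq:ES2} gives $G'_t=G_t$. Then $\rho'=\rho$, and $t\to\infty$ gives $\phi'_s=\phi_s$. Consequently the triple is periodic when the equation is. For an autonomous equation, $G$ and $\phi$ are constant, $\rho(s,t)=e^{\lambda(t-s)}$, and \eqref{eq:ES2} is the estimate of \cite{MS}.

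As in \cite{MS}, we compare $U$ with a more dissipative family through Duhamel's formula. Here this family is obtained by adding a damping supported in some $J_R$. There is no resolvent and no first eigenvalue against which to measure its decay, so we only ask that its norm be exponentially smaller than that of $U$. The main point of the abstract part is that this implies a Harnack inequality which is uniform in time.

\subsection{Growth-fragmentation equations}

We consider
\begin{equation}\label{eq:GF}
\partial_tf+\partial_x(\tau f)+\nu f=\int_0^1K\Bigl(t,\frac xz\Bigr)f\Bigl(t,\frac xz\Bigr)\frac{\wp(dz)}z-K(t,x)f,\qquad x>0 .
\end{equation}
The offspring distribution $\wp$ is a finite positive measure on $(0,1)$. Its moments $\wp_p:=\int z^p\wp(dz)$ decrease strictly with $p$, and we assume the mass conservation $\wp_1=1$. The rate $K$ is a Borel function such that
\begin{equation}\label{eq:K}
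\theta(t)\,\Kl(x)\le K(t,x)\le\theta(t)\,\Ku(x)\qquad\forall\,t\in\R,\ x>0,
\end{equation}
where $0\le\Kl\le\Ku$ are continuous on $[0,\infty)$ and $\theta:\R\to[0,1]$ is a Borel function. The case $\theta=1$ already allows any time dependence between two bounds. The factor $\theta$ is a \emph{gate}, as in the circadian models of \cite{CGL}. We call it \emph{persistent} if there is $\ell\ge1$ such that
\begin{equation}\label{eq:P}
\int_t^{t+\ell}\theta(r)\,dr\ge1\qquad\forall\,t\in\R .
\end{equation}

\subsubsection{\bf Example 1. Cell-division equation}
We take $\tau=1$, $\nu=0$ and $f(t,0)=0$, with no further condition on $\wp$. We keep the positivity assumption of \cite{MS}: for some $x_0\ge0$,
\begin{equation}\label{eq:x0}
\Ku=0\ \text{ on }[0,x_0),\qquad \Kl>0\ \text{ on }(x_0,\infty).
\end{equation}
We set $m=(1+x)^\alpha$, $\alpha\ge0$, and $J_R=(0,R]$. When $\alpha<1$ we assume that $\Ku$ is bounded.

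\subsubsection{\bf Example 2. Self-similar fragmentation equation}
We take $\tau=x$ and $\nu=1$. We assume \eqref{eq:x0} and that $\wp$ is \emph{spread out}, which means that one of its multiplicative convolution powers is not singular. We set $m=x^\alpha+x^\beta$, $0\le\alpha<1\le\beta$, and $J_R=[1/R,R]$.

\subsubsection{\bf Example 3. Age structured population equation}
We take $\tau=\nu=1$ and replace \eqref{eq:GF} by
\[
\partial_tf+\partial_xf+f=0,\qquad f(t,0)=\int_0^\infty K(t,y)f(t,y)\,dy .
\]
We assume \eqref{eq:K} with $\theta=1$, $\Kl\not\equiv0$ and $\Ku$ bounded. We set $m=1$ and $J_R=(0,R]$.

\subsubsection{\bf Main results}
Each example defines a positive evolution family $U$ on $X$ (Section~\ref{sec:growth}). We denote by $U^\chi$ the family obtained when a damping term $\chi(x)f$ is added to the left-hand side of the equation.

\begin{theo}\label{theo:main}
Consider one of the following situations, where $K_0>0$ and $x_1\ge0$.
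\begin{itemize}
\item[{\bf (1)}] Cell-division equation, with $\Kl\ge K_0$ on $[x_1,\infty)$ and $\alpha\ge1$.
\item[{\bf (1$'$)}] Cell-division equation, with constant bounds $\Kl=K_0$, $\Ku=K_1$ and $\alpha>\alpha_*$, where $\alpha_*\in[0,1)$ is defined by
\[
\wp_{\alpha_*}=1+(\wp_0-1)K_0/K_1 .
\]
\item[{\bf (2)}] Self-similar fragmentation equation, with $\Ku(0)=0$ and $\Kl\ge K_0x^\gamma$ on $[x_1,\infty)$ for some $\gamma>0$.
\item[{\bf (3)}] Age structured population equation, with $\int_0^\infty\Kl>1$.
\end{itemize}
Then {\bf (ES)} holds if and only if $\theta$ is persistent; in particular it holds when $\theta=1$. The constants $C,a$ can be computed from $\Kl,\Ku,\wp,m$ and $\ell$.

The threshold in {\bf (1$'$)} is sharp: there is a rate $K_0\le K(t,x)\le K_1$ for which {\bf (ES)} fails for every $\alpha\in[0,\alpha_*]$.
\end{theo}

Theorem~\ref{theo:main} follows from a characterization which does not use {\bf (1)}--{\bf (3)}.

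\begin{theo}\label{theo:iff}
In each of the three examples the following assertions are equivalent.
\begin{itemize}
\item[{\bf (a)}] Property {\bf (ES)} holds.
\item[{\bf (b)}] The gate is persistent, and there are $L,R,C,\delta>0$ such that, with $\chi=L\one_{J_R}$,
\begin{equation}\label{eq:D}
\|U^\chi_{s,t}\|\le Ce^{-\delta(t-s)}\|U_{s,t}\|\qquad\forall\,s\le t .
\end{equation}
\end{itemize}
In Example 1 with $\alpha\ge1$, and in Example 3, they are also equivalent to:
\begin{itemize}
\item[{\bf (c)}] There are $c,\delta>0$ such that $\|U_{s,t}\|\ge c\,e^{(\delta-\nu)(t-s)}$ for all $s\le t$.
\end{itemize}
\end{theo}

The third result says that, for cell division, time dependence requires no hypothesis beyond a common spectral gap for the stationary rates.

\begin{theo}\label{theo:frozen}
Consider Example 1 with $\theta=1$. Let $\KK$ be the set of time-independent Borel rates $k$ with $\Kl\le k\le\Ku$. Assume that for some $\delta>0$ every $k\in\KK$ satisfies {\bf (ES)} with $a=\delta$, the constant $C$ being allowed to depend on $k$. Then every rate $\Kl(x)\le K(t,x)\le\Ku(x)$ satisfies {\bf (ES)}, with constants independent of $K$.
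\end{theo}

We add some comments on these statements.

Theorem~\ref{theo:main} contains \cite[Theorem 1.1]{MS}: take $\theta=1$ and $\Kl=\Ku$, and see Remark~\ref{rem:auto} for the uniqueness of the eigenelements. For cell division, that theorem requires a $C^1$ rate lying between $K_0x^\gamma$ and $K_1x^\gamma$ at infinity, a kernel which is $2\delta_{1/2}$ or belongs to $W^{1,1}$, and $\wp_\alpha<K_0/K_1$. For equal mitosis and $K_0\le K\le2K_0$ this means $\alpha>2$, whereas $\alpha_*=\log_2(4/3)$. Since $\alpha_*\to1$ as $K_1/K_0\to\infty$, the range $\alpha\ge1$ in {\bf (1)} cannot be enlarged either.

Time-dependent rates also come from autonomous problems. Let $g$ solve the pure fragmentation equation with a measurable rate $k(x)$ lying between two positive multiples of $x^\gamma$. Then $e^{-2t}g(e^{\gamma t}-1,xe^{-t})$ solves Example 2 with $K(t,x)=\gamma e^{\gamma t}k(xe^{-t})$. In that example $\phi_t$ is a multiple of $x$ and $\rho$ is bounded. Hence, if $\wp$ is spread out, two solutions with data in $X$ and equal masses satisfy $\int x|g_1-g_2|\,dx=O(t^{-a/\gamma})$, although $k$ is not homogeneous.

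One might hope that {\bf (c)} implies {\bf (ES)} under an upper bound on $K$ alone. This is false, even for a bounded periodic rate whose average along every characteristic is $1/2$ (Section~\ref{sec:counter}). Our results have two limitations: the value obtained for $a$ is far from optimal, and we do not treat general growth speeds $\tau(t,x)$.

\smallskip
We now review the earlier work, according to the method.

$\bullet$ {\sl Semigroup and probabilistic methods for autonomous equations.} The hypotheses of \cite{MS} have been much weakened by quasi-compactness arguments \cite{BG}, Feynman--Kac representations \cite{Be}, Harris-type theorems \cite{BCGM,CGY,FGM} and quasi-stationary distributions \cite{VW}. Several of these works allow general growth speeds or give constructive rates. The criterion \eqref{eq:D} plays the role of the necessary and sufficient condition of \cite{Be}. The weight $\alpha=1$, left open in \cite{BG}, is covered here for unit speed.

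$\bullet$ {\sl Entropy and Doeblin methods for age structure.} Forgetting of the initial datum is classical in demography \cite{In}. Periodic renewal equations are treated in \cite{MMP,CGL}, and with exponential rates in \cite{BCG}. Example 3 is included mainly because the same proof covers it.

$\bullet$ {\sl Explicit solutions for size structure.} Gabriel \cite{Ga} builds Floquet solutions by scaling, for linear growth and power rates. Marguet \cite{Ma} treats an exponential growth model in a varying environment. The closest result is due to El Abdouni \cite{El}, who proves exponential convergence when the growth speed and the rate are affine in $x$, with continuous periodic coefficients. In that case the dual equation has affine solutions.

$\bullet$ {\sl General results on positive evolution families.} Del Moral, Horton and Jasra \cite{DHJ} obtain time-inhomogeneous Krein--Rutman theorems under Lyapunov and local regularity conditions. Cloez, El Abdouni and Gabriel \cite{CEG} consider periodic transport equations with a bounded, non-concentrating integral kernel and a potential tending to $-\infty$.

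The contraction argument in Lemma~\ref{lem:contr} is the one of \cite{HM,CM}, and its use with a finite time horizon follows \cite{BCGM}. The averaging device in Section~\ref{sec:frozen} is borrowed from Markov decision theory \cite{Bo}. The main new ingredients are the Harnack inequality of Lemma~\ref{lem:harnack} and the lower bound of Lemma~\ref{lem:lower}, which is uniform over all measurable gates satisfying \eqref{eq:P}.

\smallskip
Section~\ref{sec:KR} contains the abstract theorem. Sections~\ref{sec:growth} and~\ref{sec:local} establish the growth estimates and the positivity estimates for the three examples. The main results are proved in Section~\ref{sec:proofs}.

\section{A Krein--Rutman theorem for evolution families}\label{sec:KR}

\subsection{Notation and statement}

Let $J$ be a bounded interval on which $m$ and $1/m$ are bounded, and let $\chi=L\one_J$ with $L>0$. We write $[f]:=\int_Jf$, and we denote by $\DD$ the set of probability densities supported in $J$. Let $U$ and $B$ be positive evolution families related by the Duhamel formulas
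\begin{equation}\label{eq:Duh}
U_{s,t}=B_{s,t}+\int_s^tU_{r,t}\,\chi\,B_{s,r}\,dr=B_{s,t}+\int_s^tB_{r,t}\,\chi\,U_{s,r}\,dr .
\end{equation}
We set $N(s,t):=\|U_{s,t}\|$ and make the following assumptions, uniformly in $s\le t$.
\begin{itemize}
\item[{\bf (H0)}] $N(s,t)\le C_0e^{\omega(t-s)}$ with $\omega\ge0$. For every $T$, $\sup_{t-s\le T}\|\one_{J_R^c}U_{s,t}\one_J\|\to0$ as $R\to\infty$.
\item[{\bf (H1)}] $\|B_{s,t}\|\le C_0e^{-\delta(t-s)}N(s,t)$ with $\delta>0$.
\item[{\bf (H2)}] There are $T_0,c_0>0$ and $g\in\DD$ such that $U_{s,t}f\ge c_0g$ for $f\in\DD$ and $T_0\le t-s\le2T_0$.
\end{itemize}
We also assume one of the next two conditions.
\begin{itemize}
\item[{\bf (H3)}] For all $T,\eps>0$ there are $T',C'>0$ such that, for all $s\in\R$ and $f,f'\in\DD$,
\[
\bigl\|(U_{s,s+T}f-C'U_{s-T',s+T}f')_+\bigr\|\le C_0\|B_{s,s+T}\|+\eps .
\]
\item[{\bf (H3$'$)}] There is $0\le\psi\in X'$ with $\inf_J\psi>0$ and $U_{s,t}^*\psi=\psi$.
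\end{itemize}

\begin{theo}\label{theo:KR}
Under these assumptions $U$ satisfies {\bf (ES)}, and $\phi_t\ge c>0$ on $J$ for all $t$. The constants $C,a,c$ can be computed from those in the assumptions. Under {\bf (H3$'$)}, $\phi_t$ is a multiple of $\psi$ and $\rho$ is bounded.
\end{theo}

From now on $C$ and $c$ denote positive constants which may change from line to line. Iterating {\bf (H2)}, we find $b_0\ge0$ such that
\begin{equation}\label{eq:minor}
U_{s,t}f\ge e^{-b_0(t-s)}[f]\,g\qquad\text{for }f\ge0,\ t-s\ge T_0 .
\end{equation}
Applying this on $[s-T_0,t]$ and using {\bf (H0)}, we get $N(s,t)\ge ce^{-b_0(t-s)}$ for all $s\le t$.

\subsection{A Harnack inequality}

We measure the smallest local growth by
\[
Z(s,t):=\inf_{f\in\DD}\,[U_{s,t}f].
\]
By positivity $Z(s,t)\ge Z(s,r)Z(r,t)$. Moreover $Z\le CN$, and $Z(s,t)\ge e^{-b_0(t-s)}$ when $t-s\ge T_0$.

\begin{lem}\label{lem:harnack}
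Assume {\bf (H0)}--{\bf (H3)}. There are $T_*$ and $C$ such that
\[
N(s,t)\le CZ(s,t)\quad\text{if }t-s\ge T_*,\qquad N(s,r)N(r,t)\le CN(s,t)\quad\text{if }s\le r\le t .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:harnack}]
Set $\kappa:=\omega+1$ and $\hat Z(s,t):=\sup_{v\le s}e^{-\kappa(s-v)}Z(v,t)$. For $v\le s$ we have
\begin{equation}\label{eq:Zv}
e^{-\kappa(s-v)}Z(v,t)\le Ce^{-(s-v)}N(s,t).
\end{equation}
Together with the choice $v=s-T_0$ and the supermultiplicativity of $Z$, this gives
\begin{equation}\label{eq:Zhat}
ce^{-b_0(t-s)}\le\hat Z(s,t)\le CN(s,t),\qquad \hat Z(s,r)Z(r,t)\le\hat Z(s,t).
\end{equation}
In particular the estimate
\begin{equation}\label{eq:Pb}
N(s,t)\le Ae^{b(t-s)}\hat Z(s,t)\qquad\forall\,s\le t
\end{equation}
holds with $b=\omega+b_0$ and some $A\ge1$. In Steps 1 to 3 we assume \eqref{eq:Pb} for some $b\ge0$ and prove it for $b':=(b-\delta/2)_+$, with a new constant $A$.

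\step1 We claim that
\begin{equation}\label{eq:glue}
N(s,r)\hat Z(r,t)\le C_0Ae^{b(r-s)}\hat Z(s,t),\qquad s\le r\le t .
\end{equation}
We have to bound $N(s,r)e^{-\kappa(r-v)}Z(v,t)$ for $v\le r$. If $v\le s$, it is at most $C_0e^{-\kappa(s-v)}Z(v,t)\le C_0\hat Z(s,t)$. If $v>s$, it is at most
\[
C_0N(s,v)Z(v,t)\le C_0Ae^{b(v-s)}\hat Z(s,v)Z(v,t),
\]
and we use \eqref{eq:Zhat}. Note that \eqref{eq:Pb} has been used only on subintervals of $[s,r]$.

\step2 Put $E(s,t):=e^{b'(t-s)}\hat Z(s,t)$. By \eqref{eq:glue}, \eqref{eq:Zhat} and the lower bounds on $N$ and $Z$, for every $u$ there is $C_u$ such that, for $s\le r\le t$,
\begin{equation}\label{eq:shift}
E(r,t)\le C_uE(s,t)\ \text{ if }r-s\le u,\qquad E(s,r)\le C_uE(s,t)\ \text{ if }T_0\le t-r\le u .
\end{equation}
Fix $H>0$ and let $\Gamma$ be the smallest number $\ge1$ such that $N(s,t)\le\Gamma E(s,t)$ whenever $t-s\le H$. It is finite by \eqref{eq:Pb}. No constant below depends on $H$. For $s\le r\le t\le s+H$ we have
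\begin{align}
\|B_{s,r}\|\,N(r,t)&\le Ce^{-\delta(r-s)/2}\,\Gamma E(s,t),\label{eq:small1}\\
N(s,r)\,\|B_{r,t}\|&\le Ce^{-\delta(t-r)/2}\,\Gamma E(s,t).\label{eq:small2}
\end{align}
For \eqref{eq:small1}, use {\bf (H1)}, then $N(r,t)\le\Gamma E(r,t)$, then \eqref{eq:glue} and $b-b'\le\delta/2$. For \eqref{eq:small2}, use $\|B_{r,t}\|\le C_0Ae^{(b-\delta)(t-r)}\hat Z(r,t)$, then \eqref{eq:glue} with $(\Gamma,b')$ in place of $(A,b)$.

\step3 Call a function $Q\le N$ \emph{controlled} if for every $\eta>0$ there is $C_\eta$, independent of $H$, such that
\[
Q(s,t)\le(C_\eta+\eta\Gamma)E(s,t)\qquad\text{whenever }t-s\le H .
\]
By \eqref{eq:Pb} it is enough to check this when $t-s$ exceeds a constant depending on $\eta$. We show in turn that $N_2:=\|\one_JU\one_J\|$, $N_1:=\|\one_JU\|$ and $N$ are controlled.

Let $f,f'\in\DD$ and $t\ge s+T$. By {\bf (H3)},
\[
[U_{s,t}f]\le C'[U_{s-T',t}f']+C\bigl(\|B_{s,s+T}\|+\eps\bigr)N(s+T,t).
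\]
Take the infimum over $f'$ and use $Z(s-T',t)\le e^{\kappa T'}E(s,t)$. With \eqref{eq:small1} and \eqref{eq:shift} we obtain
\[
N_2(s,t)\le\bigl(CC'e^{\kappa T'}+(Ce^{-\delta T/2}+C_T\,\eps)\Gamma\bigr)E(s,t).
\]
Choosing $T$ large and then $\eps$ small shows that $N_2$ is controlled.

Next, the first formula in \eqref{eq:Duh} on $[s,s+T]$ and \eqref{eq:small1} give
\[
N_1(s,t)\le Ce^{-\delta T/2}\,\Gamma E(s,t)+C_T\sup_{s\le r\le s+T}N_2(r,t).
\]
We choose $T$ large. The control of $N_2$, used with a small enough $\eta$, and \eqref{eq:shift} then show that $N_1$ is controlled.

Finally let $t':=t-T_0$. The second formula in \eqref{eq:Duh} on $[t'-T,t']$ and \eqref{eq:small2} give
\[
N(s,t)\le CN(s,t')\le Ce^{-\delta T/2}\,\Gamma E(s,t')+C_T\sup_{t'-T\le r\le t'}N_1(s,r).
\]
In the same way, $N$ is controlled. With $\eta=1/2$ we get $\Gamma\le\max(1,2C_{1/2})$ for every $H$, which is \eqref{eq:Pb} with exponent $b'$.

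\step4 After finitely many iterations \eqref{eq:Pb} holds with $b=0$. The second assertion of the lemma then follows from \eqref{eq:glue} and \eqref{eq:Zhat}. For the first one, pick $v\le s$ with $N(s,t)\le2Ae^{-\kappa(s-v)}Z(v,t)$. By \eqref{eq:Zv}, $s-v$ is at most a constant $u_0$. With $T_*:=u_0+T_0$ we have $Z(s-T_*,v)\ge e^{-b_0T_*}$, and therefore
\[
N(s-T_*,t)\le CN(s,t)\le CZ(v,t)\le CZ(s-T_*,t).\qedhere
\]
\end{proof}

\subsection{Contraction and conclusion}

\begin{lem}\label{lem:contr}
Assume {\bf (H0)}--{\bf (H2)}. Suppose that, for times in some interval, we are given $0\le h_t\in X'$ and a continuous function $\rho>0$ with
\begin{equation}\label{eq:h}
U_{s,t}^*h_t=\rho(s,t)h_s,\qquad\|h_t\|\le C_1,\qquad h_t\ge1/C_1\text{ on }J,\qquad N\le C_1\rho .
\end{equation}
Then, for $s\le t$ in this interval,
\[
\la f,h_s\ra=0\quad\text{implies}\quad\|U_{s,t}f\|\le Ce^{-a(t-s)}\rho(s,t)\|f\| ,
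\]
where $C,a>0$ depend only on $C_1$ and on the constants in the assumptions.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:contr}]
By \eqref{eq:h}, $\rho$ is multiplicative and $\rho\le CN$. Put $\tilde U=U/\rho$ and $\tilde B=B/\rho$. These families satisfy \eqref{eq:Duh}, $\|\tilde U_{s,t}\|\le C_1$ and $\|\tilde B_{s,t}\|\le Ce^{-\delta(t-s)}$. For $f\ge0$ let $Q_T:=\int_s^{s+T}[\tilde B_{s,r}f]\,dr$. Testing the first formula in \eqref{eq:Duh} against $h_{s+T}$ gives
\[
c\,Q_T\le\la f,h_s\ra\le Ce^{-\delta T}\|f\|+C\,Q_T .
\]
Let $t=s+T+T_0$. The same formula and \eqref{eq:minor} give $\|\tilde U_{s,t}f\|\le Ce^{-\delta T}\|f\|+CQ_{T+T_0}$ and $\tilde U_{s,t}f\ge c_TQ_T\,g$. Hence
\[
\|\tilde U_{s,t}f\|\le\eps\|f\|+C_2\la f,h_s\ra,\qquad
\tilde U_{s,t}f\ge\sigma\bigl(\la f,h_s\ra-\eps\|f\|\bigr)\frac g{\la g,h_t\ra},
\]
where $\eps=Ce^{-\delta T}$, the constant $C_2$ does not depend on $T$, and $\sigma=\sigma(T)\in(0,1)$. We fix $T$ so that $(4C_2+1)\eps\le1/2$.

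Now let $f$ be real with $\la f,h_s\ra=0$, and write $|f|_s:=\la|f|,h_s\ra$. Since $\la f_\pm,h_s\ra=|f|_s/2$, both functions $\tilde U_{s,t}f_\pm$ are bounded below by $\sigma(|f|_s/2-\eps\|f\|)g/\la g,h_t\ra$. This common part cancels in their difference, so that
\[
|\tilde U_{s,t}f|_t\le(1-\sigma)|f|_s+2\sigma\eps\|f\|,\qquad\|\tilde U_{s,t}f\|\le\eps\|f\|+C_2|f|_s .
\]
Thus the norm $|f|_s+\frac\sigma{2C_2}\|f\|$ is multiplied by at most $1-\sigma/2$ between the times $s$ and $t$. It is equivalent to $\|f\|$ uniformly in $s$, and $\la\tilde U_{s,t}f,h_t\ra=0$. We conclude by iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:KR}]
We first construct $h$ and $\rho$ satisfying \eqref{eq:h} on $\R$.

\step1 Assume {\bf (H3$'$)}. Then $\|\one_JU_{s,t}f\|\le C\la|f|,\psi\ra\le C\|f\|$, so \eqref{eq:Duh} gives
\[
N(s,t)\le\|B_{s,t}\|+C\int_s^t\|B_{r,t}\|\,dr .
\]
By {\bf (H1)}, a bound $N\le Ce^{b(t-s)}$ implies the same bound with exponent $(b-\delta/2)_+$. Hence $N$ is bounded, and we take $h_t=\psi$ and $\rho=1$.

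\step2 Assume {\bf (H3)}. For an integer $n$ and $s\le t\le n-T_*$, set
\[
h^n_t:=\frac{U_{t,n}^*m}{\|U_{t,n}g\|},\qquad\rho^n(s,t):=\frac{\|U_{s,n}g\|}{\|U_{t,n}g\|}=\la U_{s,t}g,h^n_t\ra .
\]
By Lemma~\ref{lem:harnack}, $\|U_{t,n}f\|$ is comparable to $N(t,n)$ for all $f\in\DD$, and $\rho^n$ is comparable to $N$. So \eqref{eq:h} holds uniformly in $n$. Note that $\la g,h_t^n\ra=1$. Given $f\in X$, apply Lemma~\ref{lem:contr} to $f^n:=f-\la f,h^n_s\ra g$ and $t=n-T_*$. For $n'\ge n$ we get
\[
|\la f,h^{n'}_s-h^n_s\ra|=|\la f^n,h_s^{n'}\ra|=\frac{|\la U_{s,t}f^n,h^{n'}_t\ra|}{\rho^{n'}(s,t)}\le Ce^{-a(t-s)}\|f\| .
\]
Hence $h^n_s$ converges in $X'$, $\rho^n$ converges locally uniformly, and the limits satisfy \eqref{eq:h}.

\step3 In both cases put $\tilde U=U/\rho$ and $g_s:=g/\la g,h_s\ra$. For $s'\le s$, the function $\tilde U_{s',s}g_{s'}-g_s$ is bounded in $X$ and annihilated by $h_s$. By Lemma~\ref{lem:contr}, $\tilde U_{s,t}g_s$ has a limit $G'_t\ge0$ as $s\to-\infty$. It satisfies $\tilde U_{s,t}G'_s=G'_t$, $\la G'_t,h_t\ra=1$ and $c\le\|G'_t\|\le C$. Set $G_t:=G'_t/\|G'_t\|$ and $\phi_t:=\|G'_t\|h_t$, and multiply $\rho(s,t)$ by $\|G'_t\|/\|G'_s\|$. Then \eqref{eq:ES1} holds, and \eqref{eq:ES2} is Lemma~\ref{lem:contr} applied to $f-\la f,\phi_s\ra G_s$.

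Last, the second formula in \eqref{eq:Duh} on $[t-T,t]$, applied to $G_{t-T}$, gives
\[
\|\one_{J_R^c}G_t\|\le Ce^{-\delta T}+C_T\sup_{t-T\le r\le t}\|\one_{J_R^c}U_{r,t}\one_J\| .
\]
By {\bf (H0)}, this proves \eqref{eq:ES3}.
\end{proof}

\section{Growth estimates for the growth-fragmentation equations}\label{sec:growth}

\subsection{The evolution family}

In Examples 1 and 2 let $q:=\nu+K$. In Example 3 let $q:=1$ and $\wp:=\delta_0$. In all cases the dual operator is
\[
\LL_tV=\tau\,\partial_xV-qV+K\,\PP V,\qquad\PP V(x):=\int V(zx)\,\wp(dz).
\]
A \emph{history} on $[s,t]$ consists of an integer $n\ge0$, jump times $s<t_1<\dots<t_n<t$ and ratios $z_1,\dots,z_n$. Given $x(s)=x$, it defines a path which follows $\dot x=\tau(x)$ and is multiplied by $z_i$ at time $t_i$. We give histories the weight
\begin{equation}\label{eq:weight}
\exp\Bigl(-\int_s^tq(r,x(r))\,dr\Bigr)\prod_{i=1}^nK(t_i,x(t_i-))\,dt_i\,\wp(dz_i).
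\end{equation}
Let $M_{s,t}(x,\cdot)$ be the image of this measure under the endpoint $x(t)$, and set $U_{s,t}f:=\int f(x)M_{s,t}(x,\cdot)\,dx$. The family $U^\chi$ is defined with $q+\chi$ in place of $q$.

Every path stays below the path without jumps. So if $f$ is bounded and compactly supported in $(0,\infty)$, only bounded values of $K$ are involved, and we have just written the Dyson--Phillips series of an equation with bounded coefficients. Its sum $f(t)=U^\chi_{s,t}f$ is the solution of the equation. It is continuous in $(s,t)$ with values in $L^1(dx)$, formulas \eqref{eq:Duh} hold with $B=U^\chi$, and
\begin{equation}\label{eq:weak}
\frac d{dt}\la f(t),V\ra=\la f(t),\partial_tV+\LL_tV-\chi V\ra
\end{equation}
for every locally Lipschitz $V$ such that $V$, $\partial_tV$ and $\tau\partial_xV$ are bounded on bounded sets. The bounds below allow us to extend $U$ and $U^\chi$ to $X$ by density.

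\subsection{Upper and lower bounds}

\begin{lem}\label{lem:upper}
In the three examples $U$ is a positive evolution family, and {\bf (H0)} holds for every interval $J$ contained in some $J_R$. Moreover, given $\eps>0$, there are $C$ and $\chi=L\one_{J_R}$, independent of $K$, with the following properties.
\begin{itemize}
\item[(i)] In Example 1 with $\alpha\ge1$,
\[
\|U^\chi_{s,t}\|\le Ce^{\eps(t-s)},\qquad\|U_{s,t}\|\le C\exp\Bigl(\eps(t-s)+L\int_s^t\theta\Bigr).
\]
\item[(ii)] In Example 1 with $\alpha<1$ and $K_1:=\sup\Ku$,
\[
\|U^\chi_{s,t}\|\le C\exp\Bigl(\eps(t-s)+K_1(\wp_\alpha-1)\int_s^t\theta\Bigr).
\]
\item[(iii)] In case {\bf (2)} of Theorem~\ref{theo:main}, if \eqref{eq:P} holds, $\|U^\chi_{s,t}\|\le Ce^{-(1-\alpha)(t-s)/2}$.
\item[(iv)] In Example 3, $\|U^\chi_{s,t}\|\le Ce^{(\eps-1)(t-s)}$. Here $J_R$ may be replaced by any prescribed interval $(0,y]$.
\end{itemize}
\end{lem}

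\begin{proof}[Proof of Lemma~\ref{lem:upper}]
We use \eqref{eq:weak} and Gronwall's lemma with functions $V$ comparable to $m$. They are nondecreasing in $x$, so that $\PP V\le\wp_0V$. Since $U_{s,t}\le e^{L(t-s)}U_{s,t}^\chi$, an exponential bound on $U^\chi$ gives one on $U$.

\step1 In Examples 1 and 2, for $p\ge1$ and $\eta\in(0,1)$, let $W:=(x^p-x^{1-\eta})_+$. Since $0\le W-(x^p-x^{1-\eta})\le1$, we have
\begin{equation}\label{eq:W}
\PP W-W\le-(1-\wp_p)x^p-(\wp_{1-\eta}-1)x^{1-\eta}+\wp_0\le-c\,x^{p-\eta}\quad\text{for large }x .
\end{equation}

\step2 For (i), take $p=\alpha$, $\eta=1/2$ and $V=A+W$, with $A\ge1$ so large that $V'\le\eps V$. By \eqref{eq:W}, $\PP V\le V$ outside some $J_R$. Hence $\LL_tV\le(\eps+L\theta(t)\one_{J_R})V$ with $L=\wp_0\sup_{J_R}\Ku$, which gives both bounds.

For (ii), take $V=(2/\eps+x)^\alpha$. Then $V'\le\eps V/2$, and $\PP V/V\to\wp_\alpha>1$ at infinity. So $\LL_tV\le(\eps+\theta K_1(\wp_\alpha-1)+\chi)V$ for $R$ and $L$ large.

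For (iv), take $V=\min(1,\eps'+x/y)$ with $0<\eps'\le1$ and $\eps'\sup\Ku\le\eps$. Then $\LL_tV\le(\eps-1)V$ on $(y,\infty)$ and $\LL_tV\le CV$ on $(0,y]$.

\step3 In Example 2 take $p=\beta$, $\eta<1-\alpha$ and $V=x^\alpha+w(t)W$, where $w$ is Lipschitz and lies between two positive constants. By \eqref{eq:W}, $\PP V-V\le-cx^{\beta-\eta}$ for large $x$. With $w=1$ we get $\LL_tV\le CV$, hence the exponential bound on $U$.

For (iii) we also require $\eta<\gamma$. We set $A:=(\beta+1)\ell$ and
\[
w(t):=\exp\Bigl(-A\int_t^{t+\ell}\Bigl(1-\frac{r-t}\ell\Bigr)\theta(r)\,dr\Bigr),\qquad
\frac{w'}w=A\theta-\frac A\ell\int_t^{t+\ell}\theta\le A\theta-\beta-1 .
\]
For large $x$ we have $xW'-W\le\beta W$, so
\[
\partial_tV+\LL_tV\le-(1-\alpha)x^\alpha+(A\theta-1)wW-c\,\theta\,x^{\gamma+\beta-\eta}\le-(1-\alpha)V .
\]
For $x<1$ we have $V=x^\alpha$ and $\LL_tV\le(\alpha-1+\wp_\alpha\Ku(x))V$. This is at most $-(1-\alpha)V/2$ near $0$. On the remaining compact interval $\partial_tV+\LL_tV\le CV$, and (iii) follows.

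\step4 It remains to check the second part of {\bf (H0)}. In Examples 1 and 3 the norm in question vanishes for $R$ large. In Example 2, let $J\subset J_{R_0}$, $R>R_0e^T$ and $\bar k:=\sup_{[0,R_0e^T]}\Ku$. A path from $x\in J$ ends at $xe^{t-s}z_1\cdots z_n<R$, so
\[
\int_{J_R^c}m(w)\,M_{s,t}(x,dw)\le2\sum_{n\ge1}\frac{(\bar kT)^n}{n!}\,\wp^{\otimes n}\{z_1\cdots z_n<R_0/R\}.
\]
The right-hand side tends to $0$ as $R\to\infty$.
\end{proof}

\begin{lem}\label{lem:lowergrowth}
We have $\|U_{s,t}\|\ge1$ in Examples 1 and 2, and $\|U_{s,t}\|\ge e^{-(t-s)}$ in Example 3. In cases {\bf (1)} and {\bf (1$'$)} of Theorem~\ref{theo:main}, $\|U_{s,t}\|\ge\exp(b\int_s^t\theta)$ with, respectively,
\[
b=\frac{\min(1,K_0(\wp_0-1))}{1+x_1}\qquad\text{and}\qquad b=K_0(\wp_0-1).
\]
In case {\bf (3)}, $\|U_{s,t}\|\ge e^{(b-1)(t-s)}$, where $b>0$ solves $\int_0^\infty\Kl(x)e^{-bx}dx=1$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:lowergrowth}]
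By \eqref{eq:weak}, if $0\le\psi\in X'$ is Lipschitz, $\psi\ne0$ and $\LL_t\psi\ge\mu(t)\psi$, then $\|U_{s,t}\|\ge\exp\int_s^t\mu$. For the first assertion and for case {\bf (1$'$)} we take $\psi=1$, except in Example 2, where $\psi=x$ satisfies $\LL_t\psi=0$.

In case {\bf (1)} take $\psi=1+\min(x,x_1)$. By concavity $\psi(zx)\ge z\psi(x)+1-z$, so $\PP\psi-\psi\ge\wp_0-1$. Hence $\LL_t\psi\ge\one_{x<x_1}+K(\wp_0-1)\ge b\theta\psi$.

In case {\bf (3)} take $\psi(x)=\int_x^\infty\Kl(y)e^{-b(y-x)}dy$. Then $\psi(0)=1$ and $\LL_t\psi=(b-1)\psi+K-\Kl$.
\end{proof}

\section{Positivity estimates for the growth-fragmentation equations}\label{sec:local}

In Example 3 we fix $0<y_-<y_+$ such that $\Kl>0$ on $[y_-,y_+]$. This section is devoted to the following result.

\begin{prop}\label{prop:local}
Assume \eqref{eq:P}. Let $J=J_R$ with $R$ large enough in Examples 1 and 2, and $J=(0,y_-]$ in Example 3. Let $\chi=L\one_J$ and $B=U^\chi$. Then {\bf (H2)} holds. Moreover {\bf (H3)} holds in Examples 1 and 3, and {\bf (H3$'$)} holds in Example 2. The constants can be computed from $\Kl,\Ku,\wp,m,\ell,J$ and $L$.
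\end{prop}

\subsection{The cell-division equation}

When $\wp$ is singular, the only source of regularity is the randomness of the jump times, and the gate may confine these to an irregular set. We deal with this by a Fourier argument of the kind used for sumsets.

Let $0<z_-\le z_+<1$. For $z_i\in[z_-,z_+]$ we write
\[
p_i:=z_1\cdots z_i,\qquad d_i:=p_{i-1}-p_i,\qquad I_i:=((i-1)\ell,i\ell),\qquad\Sigma:=\ell/(1-z_+)^2 ,
\]
with $p_0=1$. Since $d_i\le z_+^{i-1}$, we have $\sum d_iu_i\le\Sigma$ whenever $u_i\in I_i$.

\begin{lem}\label{lem:sum}
There are $n\ge2$ and $\eta>0$, depending only on $\ell$ and $z_\pm$, with the following property. Let $v_1,\dots,v_n$ be independent random variables, where $v_i$ has a density bounded by $1$ and supported in $I_i$. Then, for all $z_i\in[z_-,z_+]$, the density of $\sum_{i\le n}d_iv_i$ is at least $1/(2\Sigma)$ on some closed interval of length $\eta$ contained in $[0,\Sigma]$.
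\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Let $\varphi_i$ be the characteristic function of $v_i$, so that $\|\varphi_i\|_{L^2}^2\le2\pi$. Let $|\xi|\ge1$ and write $|\varphi_i(\xi)|=\mathbb E\cos(\xi v_i-\vartheta)$ for a suitable $\vartheta$. Put $\zeta:=1/(6\ell)$. The set of $u\in I_i$ such that $\xi u-\vartheta$ lies within $\zeta$ of $2\pi\mathbb Z$ has measure at most
\[
\frac{2\zeta}{|\xi|}\Bigl(\frac{|\xi|\ell}{2\pi}+1\Bigr)\le\frac12 .
\]
Hence $|\varphi_i(\xi)|\le\varkappa:=(1+\cos\zeta)/2<1$.

Let $d_*:=z_-^{n-1}(1-z_+)\le\min_{i\le n}d_i$. We split the Fourier inversion integral of $\prod_i\varphi_i(d_i\xi)$ at $|\xi|=1/d_*$. By the Cauchy--Schwarz inequality on the first two factors, the high frequencies contribute at most
\[
\frac{\varkappa^{n-2}}{\sqrt{d_1d_2}}\le\frac{\varkappa^{n-2}}{z_-(1-z_+)}
\]
in the uniform norm. We fix $n$ so that this is at most $1/(8\Sigma)$. The low frequencies contribute a function with Lipschitz constant at most $d_*^{-2}$. The density is continuous and supported in $[0,\Sigma]$, so it is at least $1/\Sigma$ at some point. It is then at least $1/(2\Sigma)$ within distance $\eta:=d_*^2/(4\Sigma)$ of this point.
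\end{proof}

\begin{lem}\label{lem:lower}
In Example 1, assume \eqref{eq:P}. There is $A>0$ such that, for all $R$ and $A'>A$, there is $T_1$ with the following property. For every $T_2\ge T_1$ there is $c>0$ such that
\[
M_{s,t}(x,dw)\ge c\,\one_{[A,A']}(w)\,dw\qquad\text{for }0<x\le R,\quad T_1\le t-s\le T_2 .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Fix $z_\pm$ with $\wp([z_-,z_+])>0$, take $n,\eta$ from Lemma~\ref{lem:sum}, and set $A:=2\Sigma+\ell+x_0+1$. Let $T=t-s$. In this proof we count time backwards from $t$ and number the jumps from the latest to the earliest. A history with $k$ jumps, at the times $t-u_i$ with $u_1<\dots<u_k$ and with ratios $z_i$, ends at
\begin{equation}\label{eq:end}
w=\sum_{i\le k}d_iu_i+p_k(x+T).
\end{equation}
The latest $n$ jumps will spread the endpoint over a short interval. The earlier ones will move this interval across $[A,A']$.

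\step1 Choose $n'>n$ such that $z_+^{n'}(R+x_0+1+2\ell)\le\eta$, and let $j_*:=\lfloor(T-x_0-1)/\ell\rfloor$. Choose $T_1$ such that, for all $T\ge T_1$,
\[
j_*>n',\qquad z_-^{n'}T\ge A',\qquad z_+^{j_*}(R+T)\le1 .
\]
For $k\le j\le j_*$, we say that a history has \emph{type} $(k,j)$ if it has $k$ jumps, all its ratios lie in $[z_-,z_+]$, $u_i\in I_i$ for $i<k$, and $u_k\in I_j$. Different types are disjoint sets of histories. We use the ordered list of types
\begin{gather*}
(n',n');\quad(n'+1,j_*),(n'+1,j_*-1),\dots,(n'+1,n'+1);\\
(n'+2,j_*),\dots,(n'+2,n'+2);\quad\dots;\quad(j_*,j_*).
\end{gather*}

\step2 Take independent random variables $v_j$ and $z_j$, $j\le j_*$. The density of $v_j$ is proportional to $\theta(t-\cdot)\one_{I_j}$; it is bounded by $1$ thanks to \eqref{eq:P}. The law of $z_j$ is the normalized restriction of $\wp$ to $[z_-,z_+]$. Let $w_{k,j}$ be given by \eqref{eq:end} with $u_i=v_i$ for $i<k$ and $u_k=v_j$. Then
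\[
w_{k,j}=\sum_{i\le n}d_iv_i+\Theta_{k,j},
\]
where $\Theta_{k,j}$ does not depend on $v_1,\dots,v_n$.

From $(k,j)$ to $(k,j-1)$, $\Theta$ decreases by $d_k(v_j-v_{j-1})$. From $(k,k)$ to $(k+1,j_*)$, it decreases by $d_{k+1}(x+T-v_{j_*})$. Both quantities are at most $\eta$, by the choice of $n'$. The first value of $\Theta$ in the list is at least $A'$ and the last one is at most $\Sigma+1$. So the values of $\Theta$ meet every closed subinterval of $[\Sigma+1,A']$ of length $\eta$.

Condition on all the variables other than $v_1,\dots,v_n$, and let $I$ be the interval given by Lemma~\ref{lem:sum}. For $w\in[A,A']$ we have $w-I\subset[\Sigma+1,A']$, so $w-\Theta_{k,j}\in I$ for some type in the list. Therefore the sum over the list of the conditional densities of the $w_{k,j}$ is at least $1/(2\Sigma)$ on $[A,A']$. By averaging, the same holds for their densities.

\step3 Consider a history of one of these types which ends at $w\ge A$. We claim that all its jumps occur at sizes in $[x_0+1,R+T_2]$. The earliest one occurs at size $x+T-u_k\ge x_0+1$. For the other ones, let $y_i$ be the size just after jump number $i$. Then $y_1\ge A-\ell$, and $y_{i+1}\ge y_i/z_+-2\ell$ for $i+1<k$. Since $A-\ell\ge2\ell/(1-z_+)$, induction gives $y_i\ge A-\ell\ge x_0+1$ for all $i<k$. This proves the claim.

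Thus $K\ge c\,\theta$ at each jump. There are at most $T_2/\ell$ jumps, and $q$ is bounded along the path. By \eqref{eq:P}, on these histories the weight \eqref{eq:weight} is at least a constant times the law considered in Step 2. Summing over the types ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} for Example 1]
For $R\ge A+1$, Lemma~\ref{lem:lower} gives {\bf (H2)} with $g=\one_{[A,A+1]}$. To prove {\bf (H3)}, fix $T,\eps>0$, and put $t=s+T$ and $\bar k=\sup_{[0,R+T]}\Ku$. Let $\zeta\in(0,1/2)$. By \eqref{eq:P} there are $t-\ell\le r_2<r_1<t$ with
\[
\int_{r_2}^{r_1}\theta=\int_{r_1}^t\theta=\zeta .
\]
In particular $r_1-r_2\ge\zeta$. We set $z_0:=\inf\operatorname{supp}\wp$ and $Q:=[x_0z_0+t-r_2,\,R+T]$.

\step1 Let $f\in\DD$. We split the histories on $[s,t]$ into three classes.

The path without jumps spends a time at most $R$ in $J$. Its contribution to $U_{s,t}f$ is thus at most $e^{LR}B_{s,t}f$.

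The histories whose last jump occurs after $r_2$, or has a ratio larger than $1-\zeta$, have total weight at most
\[
\bar k\,e^{\bar k\wp_0T}\bigl(2\zeta\wp_0+T\wp((1-\zeta,1))\bigr).
\]
They end in $(0,R+T]$. We fix $\zeta$ so small that their contribution has norm at most $\eps$.

In the other histories the last jump occurs before $r_2$, at a size at least $x_0$ by \eqref{eq:x0}, and with a ratio $z\in[z_0,1-\zeta]$. So they end in $Q$. The derivative of the endpoint with respect to the time of the last jump is $-(1-z)$. Integrating first in this variable, we see that their contribution is at most $\zeta^{-1}\bar k\wp_0e^{\bar k\wp_0T}\one_Q$.

\step2 It remains to find $T'$ and $c>0$ such that $U_{s-T',t}f'\ge c\one_Q$ for all $f'\in\DD$. Choose $0<z'_-\le z'_+<1$ with $\wp([z'_-,z'_+])>0$ and $x_0z'_+<x_0z_0+\zeta$. Choose $j\ge1$ with $\zeta(z'_+)^{-j}\ge A$, and let $A':=(R+T)(z'_-)^{-j}$.

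Consider a history on $[r_1,t]$ with $j$ jumps and ratios in $[z'_-,z'_+]$. It sends an initial size $y$ to $w=py+e$, where $p\le1$ is the product of the ratios and $0\le e\le t-r_1$. Every $w\in Q$ satisfies $w-(t-r_1)\ge x_0z_0+\zeta$, so it is the image of some $y\in[A,A']$. If $y'$ is the size just before one of the jumps on this path, then $w\le z'_+y'+t-r_1$. Hence
\[
x_0<(x_0z_0+\zeta)/z'_+\le y'\le A'+\ell ,
\]
and $K\ge c\,\theta$ at each jump. Integration over the jump times gives the factor $\zeta^j/j!$. We conclude that $U_{r_1,t}\one_{[A,A']}\ge c\one_Q$.

Finally take $T':=T_1+\ell$, with $T_1$ given by Lemma~\ref{lem:lower} for $R$ and $A'$. Then $T_1\le r_1-(s-T')\le T'+T$, so $U_{s-T',r_1}f'\ge c\one_{[A,A']}$. This proves {\bf (H3)}.
\end{proof}

\subsection{The self-similar and the age structured equations}

We use a standard fact from renewal theory. Let $\mu$ be a finite measure on $(0,\infty)$ with a non-singular convolution power. Then there is $u_0>0$ such that, for every $u_1>u_0$,
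\begin{equation}\label{eq:spread}
\sum_{k=1}^{k_1}\mu^{*k}\ge c\,\one_{[u_0,u_1]}\,du\qquad\text{for some }k_1\text{ and }c>0 .
\end{equation}
Indeed, some power of $\mu$ dominates a nonzero bounded density, whose convolution square is continuous. So some power dominates a multiple of the Lebesgue measure on an interval $(u',u'')$. The $k$-th convolution power of the latter, $k\ge2$, has a continuous density which is positive on $(ku',ku'')$, and these intervals cover a half-line.

\begin{proof}[Proof of Proposition~\ref{prop:local} for Examples 2 and 3]
We write $T=t-s$.

\step1 In Example 2, {\bf (H3$'$)} holds with $\psi=x$. Let $\mu$ be the image of $\wp$ under $-\log$, let $A:=(x_0+1)e^\ell$ and $R\ge A+1$, and set $T_0:=\max(\ell,u_0+2\log R)$. Let $x\in J$ and $T\in[T_0,2T_0]$. We keep only the histories which end at some $w\in[A,A+1]$ and whose jumps all lie in $[t-\ell,t]$. These jumps occur at sizes between $we^{-\ell}\ge x_0+1$ and $Re^{2T_0}$, where $K\ge c\,\theta$. The endpoint $w=xe^Tz_1\cdots z_k$ does not depend on the jump times, and by \eqref{eq:P} integration over them gives a factor at least $1/k!$. Since $\log(xe^T/w)$ stays in a compact subset of $[u_0,\infty)$, \eqref{eq:spread} gives {\bf (H2)} with $g=\one_{[A,A+1]}$.

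\step2 In Example 3 let $\mu=\one_{[y_-,y_+]}dy$. A history from $x\in J$ with births at the ages $y_1,\dots,y_k\in[y_-,y_+]$ ends at $x+T-\sum y_i$. By \eqref{eq:spread}, for every $A'>0$,
\[
M_{s,t}(x,dw)\ge c\,\one_{[0,A']}(w)\,dw\qquad\text{for }x\in J,\ T\ge A'+u_0,
\]
with $c$ locally uniform in $T$. This gives {\bf (H2)} with $g=\one_J/y_-$. For {\bf (H3)}, the history without births contributes at most $e^{Ly_-}B_{s,t}f$. The other ones contribute a density supported in $[0,T]$ and bounded by $K_1e^{K_1T}$, where $K_1=\sup\Ku$. We conclude by applying the last lower bound on $[s-u_0,t]$ with $A'=T$.
\end{proof}

\section{Exponential separation for the growth-fragmentation equations}\label{sec:proofs}

\subsection{The necessary and sufficient condition}

We record two inequalities. First, under {\bf (ES)}, for every function $0\le h\le1$,
\begin{equation}\label{eq:tail}
\|h\,U_{s,t}\|\le C\rho(s,t)\bigl(\|hG_t\|+e^{-a(t-s)}\bigr).
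\end{equation}
Second, by Jensen's inequality, $\exp(-\int_s^{t+1}\chi(x(r))dr)\le\int_t^{t+1}e^{-\chi(x(r))}dr$ along every path. Hence $U^\chi_{s,t+1}\le\int_t^{t+1}U_{r,t+1}e^{-\chi}U_{s,r}\,dr$ and
\begin{equation}\label{eq:jensen}
\|U^\chi_{s,t+1}\|\le C\sup_{t\le r\le t+1}\|e^{-\chi}U_{s,r}\| ,
\end{equation}
with $C$ independent of $\chi$ and $K$.

\begin{proof}[Proof of Theorem~\ref{theo:iff}]
We divide the proof into four steps.

\step1 {\sl {\bf (b)} implies {\bf (a)} in Examples 1 and 2.} Estimate \eqref{eq:D} remains true when $R$ is increased. By Lemma~\ref{lem:upper} and Proposition~\ref{prop:local}, Theorem~\ref{theo:KR} applies.

\step2 {\sl {\bf (a)} implies \eqref{eq:D}.} By Lemma~\ref{lem:lowergrowth}, $\rho(r,r')\ge c$ for $0\le r'-r\le1$. So \eqref{eq:jensen} and \eqref{eq:tail} give
\[
\|U^\chi_{s,s+T+1}\|\le C\rho(s,s+T+1)\Bigl(e^{-L}+\sup_r\|\one_{J_R^c}G_r\|+e^{-aT}\Bigr).
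\]
For $L,R,T$ large this is at most $\rho(s,s+T+1)/2$. Since $\rho$ is multiplicative and comparable to $\|U\|$, iteration gives \eqref{eq:D}.

\step3 {\sl {\bf (a)} implies \eqref{eq:P}.} Only Examples 1 and 2 are concerned. Let $\psi=1$ in the first and $\psi=x$ in the second. By \eqref{eq:ES3} we have $\la G_t,\psi\ra\ge c$, and there is $R$ such that the probability measures $\pi_t:=\psi G_t\,dx/\la G_t,\psi\ra$ satisfy $\pi_t(J_R)\ge2/3$ for all $t$. Fix $T$ such that the flow of $\dot x=\tau(x)$ at time $T$ maps $J_R$ into $J_R^c$.

If $\theta$ is not persistent, there are times $s_n$ with $\int_{s_n}^{s_n+T}\theta\to0$. Let $S_0$ be the semigroup corresponding to $K=0$; it transports the measure $\psi f\,dx$ along the flow. By \eqref{eq:weight}, $\|(U_{s_n,s_n+T}-S_0(T))\one_{J_{R'}}\|\to0$ for each $R'$. With \eqref{eq:ES3} this gives
\[
\rho(s_n,s_n+T)G_{s_n+T}-S_0(T)G_{s_n}\to0\quad\text{in }X .
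\]
Hence $\limsup\pi_{s_n+T}(J_R)\le1/3$, a contradiction.

\step4 {\sl Assertion {\bf (c)}.} Consider Example 1 with $\alpha\ge1$, and assume {\bf (a)}. By \eqref{eq:ES3}, $\la G_t,1\ra\ge c\ge c\la G_t,1+x\ra$. Since $\LL_t(1+x)\ge1$, the function $y(t):=\la U_{s,t}G_s,1+x\ra$ satisfies $y(t)\ge c+c\int_s^ty$. This gives {\bf (c)}. Conversely, assume {\bf (c)} and apply Lemma~\ref{lem:upper}(i) with $\eps=\delta/2$. The first bound there gives \eqref{eq:D}. The second gives $L\int_s^t\theta\ge\delta(t-s)/2-C$, hence \eqref{eq:P}.

In Example 3, data supported in $J_R^c$ show that $\|U^\chi_{s,t}\|\ge e^{-(t-s)}$. So {\bf (b)} implies {\bf (c)}. If {\bf (c)} holds, Lemma~\ref{lem:upper}(iv) gives {\bf (H1)} with $J=(0,y_-]$. Then {\bf (a)} follows from Proposition~\ref{prop:local} and Theorem~\ref{theo:KR}.
\end{proof}

\subsection{Explicit conditions and the optimal weight}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
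Persistence is necessary by Theorem~\ref{theo:iff}.

\step1 Assume \eqref{eq:P}, so that $\int_s^t\theta\ge(t-s)/\ell-1$. In each case, Lemmas~\ref{lem:upper} and~\ref{lem:lowergrowth} give {\bf (H1)} when $\eps$ is small enough. In case {\bf (1$'$)} with $\alpha<1$, we use that $\alpha>\alpha_*$ means $K_1(\wp_\alpha-1)<K_0(\wp_0-1)$. Proposition~\ref{prop:local} and Theorem~\ref{theo:KR} then give {\bf (ES)}, with constants computed from $\Kl,\Ku,\wp,m$ and $\ell$.

\step2 Let $K(t,x)=K_0$ for $x\le t$ and $K(t,x)=K_1$ for $x>t$. Put $b:=K_0(\wp_0-1)$, and suppose that {\bf (ES)} holds for some $\alpha\in[0,\alpha_*]$. By \eqref{eq:ES3} we can fix $s>0$ so large that $f:=\one_{(0,s]}G_s$ satisfies $\la f,\phi_s\ra\ge1/2$. The paths starting from $(0,s]$ at time $s$ remain in the region $x\le t$, so $\la U_{s,t}f,1\ra=e^{b(t-s)}\la f,1\ra$. Since $\la G_t,1\ra\ge c$, \eqref{eq:ES2} gives $\rho(s,t)\le Ce^{b(t-s)}$ for large $t$.

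Now fix $t$ and $R$, and let $x\to\infty$. For each given history the path eventually stays above $\max(t,R)$, and $m(x(t))/m(x)\to(z_1\cdots z_n)^\alpha$. By Fatou's lemma,
\[
\|\one_{(R,\infty)}U_{s,t}\|\ge e^{-K_1(t-s)}\sum_{n\ge0}\frac{(K_1\wp_\alpha(t-s))^n}{n!}\ge e^{b(t-s)} .
\]
Letting $R\to\infty$ in \eqref{eq:tail}, we get $1\le Ce^{-a(t-s)}$ for all large $t$, which is absurd.
\end{proof}

\begin{rem}\label{rem:auto}
In the autonomous case we also recover the uniqueness statements of \cite{MS}. In Examples 1 and 2, Theorem~\ref{theo:KR} applies with every large $R$, so $\phi>0$ almost everywhere. In Example 3, a nonnegative eigenfunction is an exponential, hence positive. In all cases a nonnegative eigenfunction $f\ne0$ satisfies $\la f,\phi\ra>0$. Its eigenvalue is therefore $\lambda$, and $f$ is a multiple of $G$ by \eqref{eq:ES2}. In the same way, a dual eigenfunction $\phi'$ with $\la G,\phi'\ra=1$ equals $\phi$.
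\end{rem}

\subsection{From stationary to time-dependent rates}\label{sec:frozen}

\begin{proof}[Proof of Theorem~\ref{theo:frozen}]
For $k\in\KK$, let $S_k$ be the semigroup, $\Lambda_k$ its generator and $(\lambda_k,G_k,\phi_k)$ its eigenelements. By Lemmas~\ref{lem:upper} and~\ref{lem:lowergrowth}, $1\le\|S_k(t)\|\le C_0e^{\omega t}$ uniformly in $k$. Thus $\lambda_-:=\inf_k\lambda_k$ is finite. For integers $T\ge1$ we define
\[
e_T:=\lim_{R\to\infty}\sup_{k\in\KK}\|\one_{(R,\infty)}S_k(T)\|,\qquad\omega_\infty:=\liminf_{T\to\infty}\frac1T\log e_T .
\]

\step1 We prove that $\lambda_-\ge\mu:=\omega_\infty+\delta$. We may assume $\omega_\infty>-\infty$. A path which ends above $R$ after a time $T$ has stayed above $R-T$. Hence, if $f$ is supported in $(0,R']$, the function $\one_{(R,\infty)}S_k(T)f$ depends only on the values of $k$ on $[R-T,R'+T]$.

Let $(T_i)$ be a sequence in which each positive integer appears infinitely often. By induction we choose $R_i\le R_i'$, $k_i\in\KK$ and $f_i$ supported in $(0,R_i']$, such that
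\[
\|f_i\|=1,\qquad\|\one_{(R_i,\infty)}S_{k_i}(T_i)f_i\|\ge e_{T_i}/2,\qquad R_{i+1}-T_{i+1}>R'_i+T_i .
\]
Let $k^\sharp\in\KK$ coincide with $k_i$ on $[R_i-T_i,R_i'+T_i]$ for each $i$. If $k\in\KK$ equals $k^\sharp$ near infinity, then \eqref{eq:tail} gives, for every $T$,
\[
e_T/2\le\lim_{R\to\infty}\|\one_{(R,\infty)}S_k(T)\|\le C_ke^{(\lambda_k-\delta)T}.
\]
So $\lambda_k\ge\mu$ for such rates.

Now let $k\in\KK$ be arbitrary. Let $k^n$ equal $k$ on $(0,n]$ and $k^\sharp$ elsewhere, and put $G^n:=G_{k^n}$. Since $G^n\le e^{-\mu T}S_{k^n}(T)G^n$,
\[
\lim_{R\to\infty}\sup_n\|\one_{(R,\infty)}G^n\|\le\inf_Te^{-\mu T}e_T=0 .
\]
The operators $S_{k^n}(t)$ and $S_k(t)$ agree on data supported in $(0,n-t]$. Therefore
\[
e^{\mu t}\le\|S_{k^n}(t)G^n\|\le\|S_k(t)\|+C_0e^{\omega t}\|\one_{(n-t,\infty)}G^n\| .
\]
Letting $n\to\infty$ and then $t\to\infty$, we get $\lambda_k\ge\mu$.

\step2 By \eqref{eq:jensen}, with $\chi=L\one_{J_R}$,
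\[
\|S^\chi_k(T+1)\|\le C\bigl(e^{-L+\omega T}+\|\one_{(R-1,\infty)}S_k(T)\|\bigr).
\]
By Step 1 we can choose $T$, and then $R$ and $L$ large, so that the right-hand side is at most $e^{(\lambda_--\delta/2)(T+1)}$ for all $k$. Hence
\begin{equation}\label{eq:frozen}
\|S_k^\chi(t)\|\le Ce^{(\lambda_--\delta/2)t}\qquad\forall\,k\in\KK,\ t\ge0 .
\end{equation}
Since $\|S_k(t)\|\ge e^{\lambda_-t}$, Theorem~\ref{theo:KR} applies with constants independent of $k$. In particular $\|\phi_k\|\le C$ and $\phi_k\ge c$ on $J_R$, uniformly in $k$.

\step3 Let $K$ be a time-dependent rate, $s,b\in\R$ and $T\ge1$. Let $f_0\ge0$ be bounded with compact support, and $f(t):=U^\chi_{s,s+t}f_0$. We set
\[
F:=\int_0^Te^{-bt}f(t)\,dt,\qquad k:=\frac1F\int_0^Te^{-bt}K(s+t,\cdot)f(t)\,dt ,
\]
with $k=\Kl$ where the quotient is not defined. Then $k\in\KK$. The equation is linear in the pair $(f,Kf)$, so integration in time gives
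\begin{equation}\label{eq:mimic}
(b+\chi-\Lambda_k)F=f_0-e^{-bT}f(T).
\end{equation}
This first holds in the weak sense. Since $F$ has bounded support, it implies $F\in W^{1,1}$ and $F(0)=0$, so that $F$ belongs to the domain of $\Lambda_k$.

Take $b=\lambda_--\delta/4$. By \eqref{eq:frozen}, the inverse of $b+\chi-\Lambda_k$ is positive and bounded uniformly in $k$. Thus $\int_0^Te^{-bt}\|f(t)\|\,dt=\|F\|\le C\|f_0\|$. Since $\|f(T)\|\le C\|f(t)\|$ for $T-1\le t\le T$, we obtain
\[
\|U^\chi_{s,s+T}\|\le Ce^{(\lambda_--\delta/4)T}.
\]
Next repeat the construction without damping, with $b=\lambda_-$ and a fixed nonzero $f_0$ supported in $J_R$. Testing \eqref{eq:mimic} against $\phi_k$ gives
\[
\la f_0,\phi_k\ra-e^{-\lambda_-T}\la f(T),\phi_k\ra=(\lambda_--\lambda_k)\la F,\phi_k\ra\le0 .
\]
By Step 2, $\|U_{s,s+T}\|\ge ce^{\lambda_-T}$. These two estimates give {\bf (H1)} with constants independent of $K$. Proposition~\ref{prop:local} and Theorem~\ref{theo:KR} end the proof.
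\end{proof}

\subsection{A remark on the lower bound for the rate}\label{sec:counter}

The lower bound in \eqref{eq:K} cannot be replaced by a lower bound on the averages of $K$ along the characteristics. Consider the cell-division equation with $\wp=2\delta_{1/2}$, any $\alpha\ge0$, and
\[
K(t,x)=1\ \text{ if }\lfloor x-t\rfloor-\lfloor x/2-t\rfloor\text{ is even},\qquad K(t,x)=0\ \text{ otherwise}.
\]
The family $U$ is well defined, since its construction uses only the upper bound on $K$. The rate is $1$-periodic in time. Along every characteristic it equals $1$ during exactly half of each time interval of length $4$. Over such an interval the number of cells is multiplied by at least $2-e^{-2}$, so {\bf (c)} holds.

However, the parity of $\lfloor x-t\rfloor$ is preserved both by growth and by division. Suppose that {\bf (ES)} holds. By uniqueness, $G_n=G_0$ for all integers $n$. There is $f\ge0$, carried by one of the two sets $\{\lfloor x\rfloor\text{ even}\}$ and $\{\lfloor x\rfloor\text{ odd}\}$, with $\la f,\phi_0\ra=1$. The functions $\rho(0,n)^{-1}U_{0,n}f$ converge to $G_0$ and are carried alternately by these two disjoint sets. Hence $G_0=0$, a contradiction.

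\end{document}
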